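\documentclass[aps,prl,twocolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Concentration and symmetries in a fixed scrambling reservoir, for all inputs and all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum reservoir applies the same unitary after every input, so its state is correlated with the unitary that scrambles it. Existing theories of exponential concentration either average over the current step alone or treat one prescribed input history. We analyze a single Haar-random unitary with an arbitrary, possibly non-Abelian, symmetry whose sectors are exponentially large and do not freeze the input qubits. We prove that each output equals its symmetry average up to an exponentially small error, simultaneously for all input sequences, all initial states and all times after a short washout. The outputs then follow an explicit reduced model, which decides whether they concentrate. Unitary designs of order $O(n^2)$ on $n$ qubits suffice, however long the reservoir runs. No fixed finite on-site symmetry group prevents concentration. A conserved magnetization does prevent it, but for input populations bounded away from $0$ and $1$ the reservoir then acts as a classical register of $n$ bits, and each qubit reports an exponential moving average of the inputs.
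\end{abstract}
\maketitle

\textit{Introduction --} Reservoir computing processes a time series by feeding it to a fixed dynamical system and training only a linear readout~\cite{Jaeger}. In quantum reservoir computing (QRC) this system is a register of qubits~\cite{Fujii}, and small registers perform well in their ergodic phase~\cite{Martinez}. Large scrambling registers face exponential concentration, a problem also known from quantum kernels~\cite{Thanasilp}. Their outputs depend so weakly on the input that exponentially many measurements are needed to see the dependence.

Sannia, Giorgi and Zambrini~\cite{Sannia} proposed symmetries as the remedy. They argued that a scrambler mixes the state within each sector of a set of commuting symmetries, so that only the sector populations remain readable. Their calculation averages over the unitary of one step with the incoming state held fixed. This is exact if a new unitary is drawn at each step. In a reservoir, however, the incoming state was produced by the same unitary.

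Two works account for this reuse, both without symmetries. Xiong \textit{et al.}~\cite{Xiong} compute the output variance after $t$ prescribed inputs for a unitary $2t$-design, and ask whether this design order is necessary. Wang~\cite{Wang} derives the large-dimension kernel of a Haar reservoir for prescribed histories of fixed length. These results do not control one device over all its input sequences and all times. In particular, they leave open whether inputs chosen with knowledge of the unitary, or a very long run, could steer the state away from concentration.

Here we prove that neither can, and we determine what the symmetric reservoir computes. The key is a bound on the operator norm of an evolved observable. Since it covers every initial state, it can be applied to the last $O(n)$ steps of a history of any length.

\textit{Quantum reservoir model --} We use the erase-and-write map~\cite{Fujii} on $n$ qubits,
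\begin{equation}\label{eq:qrc}
\rho_t=U\,(\sigma_t\otimes\Tr_m\rho_{t-1})\,U^\dagger ,
\end{equation}
where the input $\sigma_t$ replaces the first $m$ qubits. We write $d=2^m$. An input is \textit{admissible} if it is a mixture of states from a given closed set $\Sigma$ of pure states, which may be the set of all pure states.

The symmetries and their adjoints generate an algebra $\Sy$. The Hilbert space splits into sectors with projectors $\Pj_l$,
\begin{equation}\label{eq:sectors}
\Hi=\bigoplus_l\mathbb C^{v_l}\otimes\mathbb C^{D_l},\qquad U=\bigoplus_l I\otimes U_l ,
\end{equation}
and $\Sy$ consists of the operators $\bigoplus_lY_l\otimes I$. Its dimension is $R=\sum_lv_l^2$. Commuting symmetries have $v_l=1$. We model scrambling by independent Haar-random blocks $U_l$, which are \textit{drawn once} and used at every step.

The symmetry average $\T(Y)=\E[UYU^\dagger]$ is the orthogonal projection onto $\Sy$. For commuting symmetries, $\T(Y)=\sum_l\Tr(\Pj_lY)\Pj_l/D_l$. We also need
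\begin{equation}
\lambda=\max_{\psi\in\Sigma}\big\|\T(|\psi\rangle\langle\psi|\otimes I)\big\|\le1 ,
\end{equation}
where $\|\cdot\|$ is the operator norm. This number measures how far the symmetry can freeze the input qubits in an admissible state. Without symmetry, $\lambda=1/d$.

\textit{Theory framework --} For a pure input $\psi$, the reset is described by the isometry $V=\sum_a(|\psi\rangle\langle a|\otimes I)\otimes|a\rangle$, whose last factor holds the discarded qubits. It satisfies $VV^\dagger=|\psi\rangle\langle\psi|\otimes I\otimes I$. Our basic estimate applies to any sequence of such maps. All proofs are in the Supplementary Material.

\textbf{Lemma 1} (Operator decay): \textit{Let $\Hi$ be as in Eq.~\eqref{eq:sectors}, with $\dim\Hi\le2^n$, $D_l\ge D$ and $v_l\le v$. Let $V_1,\dots,V_k:\Hi\to\Hi\otimes\mathbb C^d$ be fixed contractions with $\|(\T\otimes\id)(V_jV_j^\dagger)\|\le\lambda$, and put $W=UV_k\cdots UV_1$. If $X$ is a fixed Hermitian operator on $\Hi$ with $\|X\|\le1$ and $\T(X)=0$, then for all $x>0$,}
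\begin{gather}
\Pr\big[\|W^\dagger XW\|>\mu+x\big]\le4e^{-c_0Dx^2/4k^2},\\
\mu=\sqrt{8kn}\,\big(\lambda^k+3k^2d^{2k}\xi\big)^{1/4}+2kd^k\xi .\nonumber
\end{gather}
\textit{Here $\xi=C_0kv\sqrt{n/D}$, and $c_0,C_0$ are universal constants.}

The proof integrates by parts on the unitary group, as in the Schwinger--Dyson treatment of quantum expanders~\cite{Hastings}. Its use on an exponential of the matrix follows Stein's method for Haar measures~\cite{Chatterjee,Paulin}. Related norm estimates concern polynomials of fixed degree~\cite{CollinsMale}, or a single random channel with many Kraus operators~\cite{GJN}. Lemma 1 allows a growing number of different channels built from the same symmetric unitary, even with one input qubit.

\textbf{Theorem 1} (Uniform concentration): \textit{Fix $m$, $\nu>0$ and $\lambda_0<1$, and put $D=2^{\nu n}$. Suppose that $D_l\ge D$ and $v_l\le D^{1/4}$ for all $l$, and that $\lambda\le\lambda_0$. There is $c>0$, depending only on $m,\nu,\lambda_0$, such that the following holds for large $n$. Let $\mathcal F$ be a fixed family of at most $\exp(D^{1/4})$ observables of norm at most one. With probability at least $1-\exp(-D^{1/4})$ over $U$,}
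\begin{equation}\label{eq:main}
\big|\Tr(O\rho_t)-\Tr(\T(O)\rho_t)\big|\le e^{-cn}
\end{equation}
\textit{for all $O\in\mathcal F$, all initial states, all admissible input sequences and all $t\ge k:=\lfloor\nu n/16m\rfloor$.}

For commuting symmetries, Eq.~\eqref{eq:main} says that the state looks maximally mixed within each sector, as predicted in Ref.~\cite{Sannia}. It does so for the actual dynamics~\eqref{eq:qrc} and with no condition on $\Tr(\Pj_lO)$. The inputs and the initial state may depend on $U$. Moreover, $\mathcal F$ can contain all Pauli strings and the acceptance operators of all circuits of a given polynomial size over a finite gate set. Such a readout can therefore also be chosen after $U$ is known.

The condition $\lambda<1$ cannot be dropped. If $\lambda=1$, some subspace $\phi\otimes\mathbb C^{D_l}$ has its input qubits in an admissible state $\psi$. The constant input $\psi$ then leaves the dynamics on this subspace unitary. For a unit vector $\chi$ in it, take $\rho_0=O=|\chi\rangle\langle\chi|$. By recurrence, $\Tr(O\rho_t)$ comes arbitrarily close to $1$ at arbitrarily late times, while $\Tr(\T(O)\rho_t)=1/D_l$.

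Theorem 1 shows that only $\T(\rho_t)$ is visible. We next show that it obeys, to the same accuracy, the \textit{reduced model}
\begin{equation}\label{eq:reduced}
\omega_t=\M_{\sigma_t}(\omega_{t-1}),\qquad \M_\sigma(\omega)=\T(\sigma\otimes\Tr_m\omega),
\end{equation}
on states $\omega_t\in\Sy$. This is a linear recursion for $R$ numbers that does not involve $U$. For commuting symmetries it is a classical Markov chain on the sectors. We say that it has \textit{forgetting time} $t_f$ if any $t_f$ consecutive admissible steps at least halve the trace norm of every traceless Hermitian element of $\Sy$.

\textbf{Theorem 2} (Reduced model): \textit{Under the hypotheses of Theorem 1, suppose that the reduced model has forgetting time $t_f$. With the same probability and the same uniformity, every solution of Eq.~\eqref{eq:reduced} satisfies}
\begin{equation}\label{eq:thm2}
\big|\Tr O(\rho_t-\omega_t)\big|\le(1+4d^2Rt_f)e^{-cn}+2^{1-\lfloor(t-k)/t_f\rfloor}.
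\end{equation}
\textit{Without the forgetting assumption, the solution with $\omega_k=\T(\rho_k)$ has error at most $[1+2d^2R(t-k)]e^{-cn}$.}

Suppose that $Rt_f=e^{o(n)}$ and $t\ge k+nt_f$. Then an output is exponentially concentrated over input histories \textit{if and only if} $\Tr(O\omega_t)$ is. The outputs also forget the initial state up to an exponentially small error, which is an approximate echo state property for the measured observables.

Only windows of $k$ steps enter the proof, so full Haar randomness is not needed. A design of order $q$ is an ensemble of unitaries of the form~\eqref{eq:sectors} with the same average of $U^{\otimes q}\otimes\bar U^{\otimes q}$ as the Haar ensemble.

\textbf{Corollary 1} (Designs of time-independent order): \textit{There is a constant $C$ such that Theorems 1 and 2 hold for every design of order $Cn^2$, with a smaller $c$, for families of size at most $e^{n^2}$ and with failure probability at most $e^{-n^2}$.}

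Thus the design order required for concentration need not grow with $t$, which answers the question of Ref.~\cite{Xiong} for long runs.

\textit{Finite symmetry groups --} We now apply the criterion to symmetries that act in the same way on every qubit.

\textbf{Corollary 2} (Finite groups do not prevent concentration): \textit{Let $m=1$, and let the symmetries be $g^{\otimes n}$ with $g$ in a fixed finite group $\Gamma\subset U(2)$. Let $\mathcal F$ and the probability be as in Theorem 1 with $\nu=1/2$. There is $c>0$ such that, for large $n$,}
\begin{equation*}
\big|\Tr(O\rho_t)-2^{-n}\Tr O\big|\le e^{-cn}
\end{equation*}
\textit{for all $O\in\mathcal F$, all initial states, all input sequences and all $t\ge n$.}

For the trivial group, this proves for a fixed scrambler the necessity of symmetries stated in Ref.~\cite{Sannia}. It also shows that parity, every fixed $\mathbb Z_N$ and the finite non-Abelian groups are insufficient, even if the symmetry operators themselves are measured.

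\textit{QRC with a conserved charge --} Let $m=1$, let $Q_i=|1\rangle\langle1|_i$, and let $U$ conserve $N=\sum_iQ_i$. This is the main example of Ref.~\cite{Sannia}. Theorem 1 does not apply directly, because $D_l=\binom nl$ is small near $l=0$ and $l=n$. We prove separately that the inputs drive every state out of these sectors.

Put $s_t=\langle1|\sigma_t|1\rangle$. The reduced model is a driven Ehrenfest urn, whose constant-input case appears in Ref.~\cite{Sannia}. In a register of $n$ classical bits, a uniformly chosen bit is overwritten at step $t$ by a bit that equals $1$ with probability $s_t$. Let $\alpha_t(l)$ be the probability that $l$ bits equal $1$, starting from any distribution.

\textbf{Theorem 3} (Charge-conserving reservoir): \textit{For each $\delta\in(0,1/2]$ there are $c,C>0$ such that the following holds for large $n$. Let $\mathcal F$ be a fixed family of at most $\exp(e^{cn})$ observables of norm at most one. With probability at least $1-e^{-cn}$ over $U$,}
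\begin{equation*}
\Big|\Tr(O\rho_t)-\sum_l\alpha_t(l)\frac{\Tr(\Pj_lO)}{D_l}\Big|\le e^{-cn}+2n\,e^{C-t/n}
\end{equation*}
\textit{for all $O\in\mathcal F$, all initial states, all inputs with $s_j\in[\delta,1-\delta]$ for every $j$, and all $t\ge Cn$.}

The outputs can now be written down. Every Pauli string that contains $\sigma^x$ or $\sigma^y$ concentrates at zero. A product of $r$ distinct $Q_i$ has the value $f^{(r)}_t$ given by $f_t^{(0)}=1$ and
\begin{equation}
f_t^{(r)}=\Big(1-\frac rn\Big)f_{t-1}^{(r)}+\frac rn\,s_t\,f_{t-1}^{(r-1)} ,
\end{equation}
because the overwritten bit is one of $r$ given bits with probability $r/n$. In particular, within the error of Theorem 3,
\begin{equation}\label{eq:ema}
\Tr(Q_i\rho_t)\simeq\frac1n\sum_{j=0}^{t-1}\Big(1-\frac1n\Big)^js_{t-j}.
\end{equation}
Each of the last $n$ inputs has a weight of order $1/n$, so polynomially many measurements resolve it. For independent, identically distributed inputs, the average in Eq.~\eqref{eq:ema} has stationary variance $\mathrm{Var}(s)/(2n-1)$. The signal therefore decays polynomially with $n$. The coherences of the inputs do not appear at all.

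\textit{Discussion and conclusion --} A fixed symmetric scrambler avoids concentration exactly when its reduced model does, provided that model has subexponential dimension and forgetting time. For a conserved magnetization the surviving outputs are those of a classical register. This is a temporal instance of the link between absence of concentration and classical simulability discussed in Ref.~\cite{Cerezo}.

The results have several limits. They concern random symmetric unitaries, and we make no claim for a specific Hamiltonian. The exponent $c$ is not optimized, and for one prescribed history without symmetry the variance formula of Ref.~\cite{Xiong} is more precise. Forgetting is proved for the observables in $\mathcal F$, not in trace distance. Finally, we have controlled small sectors only for a conserved magnetization with $s_t$ away from $0$ and $1$. The case of $SU(2)$ acting on all qubits remains open.

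\clearpage
\onecolumngrid
\setcounter{equation}{0}
\def\theequation{S\arabic{equation}}
\section*{Supplementary Material}
\section{Proofs of the results in the main text}

We use the following concentration inequality~\cite{Meckes}. Let $U_l\in U(D_l)$ be independent Haar unitaries with $D_l\ge D$. Let $f$ be real and $L$-Lipschitz for the distance $(\sum_l\|U_l-U_l'\|_{\rm HS}^2)^{1/2}$. Then, for a universal $c_0>0$,
\begin{equation}\label{eq:conc}
\Pr\big[|f-\E f|\ge x\big]\le2e^{-c_0Dx^2/L^2}.
\end{equation}
This distance dominates $\|U-U'\|$. Hence a product of fixed contractions and $r$ factors $U$ or $U^\dagger$ is $r$-Lipschitz in operator norm.

The map $\T$ is unital, completely positive, trace preserving and self-adjoint. It satisfies $\T(UYU^\dagger)=\T(Y)=U^\dagger\T(Y)U$.

\subsection{Proof of Lemma 1}
\textit{Proof:}

\textit{Step 1: averages of products.} Let $K$ be a product of fixed contractions and at most $2k$ factors $U$ or $U^\dagger$. Write $\T(K)=\bigoplus_lY_l\otimes I$. The matrices $Y_l$ have at most $4^n$ entries in total, each $2k$-Lipschitz. By Eq.~\eqref{eq:conc} and a union bound, the largest deviation of an entry from its mean has expectation $O(k\sqrt{n/D})$. The norm of a $v_l\times v_l$ matrix is at most $v_l$ times its largest entry. For a suitable $C_0$ we obtain
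\begin{equation}\label{eq:xi}
\E\|\T(K)-\E\T(K)\|\le\xi .
\end{equation}
If $K$ contains $U$ but not $U^\dagger$, or the reverse, then $\E K=0$, because $e^{i\varphi}U$ has the same law as $U$.

\textit{Step 2: integration by parts.} Let $H=\bigoplus_lI\otimes H_l$, where the $H_l$ are independent matrices from the Gaussian unitary ensemble with $\E_HH_l^2=I$. Then
\begin{equation*}
\E_H[HYH]=\T(Y),\qquad \E_HH^2=I,\qquad \E_H[[Y,H],H]=2(Y-\T(Y)).
\end{equation*}
Let $\partial_H$ denote the derivative along $U\mapsto e^{ixH}U$ at $x=0$. By Haar invariance, $\E\,\partial_H\Phi=0$ for every smooth function $\Phi$ of $U$ and every fixed $H$.

Take $K=UY_k\cdots UY_1$ and $K'=UY'_k\cdots UY'_1$ with fixed contractions $Y_j,Y'_j$. Factor $K=F_jK_j$, where $K_j=UY_j\cdots UY_1$ and $F_k=I$, and likewise $K'=F'_jK'_j$. For fixed $Z$, the product rule gives
\begin{equation}\label{eq:prod}
\partial_H(K^\dagger ZK')=i\sum_{j=1}^kK_j^\dagger\,[F_j^\dagger ZF'_j,H]\,K'_j .
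\end{equation}
Let $X$ be any fixed contraction, choose $Z=X_H:=\frac i2[X,H]$, and average over $H$. The term $j=k$ becomes $-K^\dagger(X-\T(X))K'$. Therefore
\begin{equation}\label{eq:ibp}
K^\dagger(X-\T(X))K'=-\E_H\,\partial_H(K^\dagger X_HK')+J,
\end{equation}
where
\begin{equation*}
J=-\frac12\sum_{j<k}K_j^\dagger\Big[F_j^\dagger X\,\T(F_j')-F_j^\dagger\,\T(XF_j')-\T(F_j^\dagger X)\,F_j'+\T(F_j^\dagger)\,XF_j'\Big]K'_j .
\end{equation*}
For $j<k$, each argument of $\T$ has mean zero by Step 1. Equation~\eqref{eq:xi} gives $\E\|J\|\le2k\xi$.

The derivative in Eq.~\eqref{eq:ibp} has mean zero, so replacing $X$ by $\T(X)$ changes $\E[K^\dagger XK']$ by at most $2k\xi$ in norm. After this replacement the innermost $U^\dagger$ and $U$ cancel. We can repeat the argument with the contraction $Y_k^\dagger\T(X)Y'_k$ in place of $X$. After $k$ repetitions,
\begin{equation}\label{eq:fresh}
\big\|\E[K^\dagger XK']-\E_{\rm ind}[K^\dagger XK']\big\|\le2k^2\xi ,
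\end{equation}
where $\E_{\rm ind}$ uses an independent unitary at each of the $k$ steps.

\textit{Step 3: the average of $WW^\dagger$ is small.} Write $V_j=\sum_aA_{j,a}\otimes|a\rangle$. Then $W=\sum_wK_w\otimes|w\rangle$, where $w$ runs over $d^k$ words and $K_w=UA_{k,w_k}\cdots UA_{1,w_1}$. Operators on $\Hi$, and the map $\T$, are understood to act trivially on the added registers.

With independent unitaries, $\Omega_k=\E_{\rm ind}[WW^\dagger]$ obeys $\Omega_0=I$ and $\Omega_j=\T(V_j\Omega_{j-1}V_j^\dagger)$. Positivity and induction give $0\le\Omega_k\le\lambda^kI$.

The blocks of $WW^\dagger$ are $K_wK_{w'}^\dagger$. They have the form treated in Eq.~\eqref{eq:fresh}, with the Haar unitary $U^\dagger$ in place of $U$ and with central contraction $A_{1,w_1}A_{1,w'_1}^\dagger$. Let $Y$ be a fixed Hermitian contraction. By Eqs.~\eqref{eq:xi} and~\eqref{eq:fresh}, each of the $d^{2k}$ blocks of $\T(YWW^\dagger Y)-\T(Y\Omega_kY)$ has expected norm at most $\xi+2k^2\xi$. Hence
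\begin{equation}\label{eq:g}
\E\|\T(YWW^\dagger Y)\|\le\gamma:=\lambda^k+3k^2d^{2k}\xi .
\end{equation}

\textit{Step 4: two variance bounds.} Now let $X$ be as in the lemma. Define the Hermitian operators $A=W^\dagger XW$ and $B_H=W^\dagger X_HW$. Summing Eq.~\eqref{eq:ibp} over $K=K'=K_w$ gives
\begin{equation}\label{eq:stein}
A=-\E_H\partial_HB_H+\tilde J,\qquad \E\|\tilde J\|\le2kd^k\xi .
\end{equation}
Apply $(Y-Z)^\dagger(Y-Z)\le2Y^\dagger Y+2Z^\dagger Z$ to $B_H=\frac i2(W^\dagger XHW-W^\dagger HXW)$. This yields
\begin{equation*}
\E_HB_H^2\le\tfrac12W^\dagger\T(XWW^\dagger X)W+\tfrac12W^\dagger X\,\T(WW^\dagger)\,XW .
\end{equation*}
By Eq.~\eqref{eq:g}, $\E\|\E_HB_H^2\|\le\gamma$.

Next, Eq.~\eqref{eq:prod} gives $\partial_HA=\sum_{j=1}^kW_j^\dagger\,i[Z_j,H]\,W_j$. Here $W_j=UV_j\cdots UV_1$, and $Z_j$ is the Hermitian contraction on $\Hi$ obtained by evolving $X$ back through the steps after $j$. We have $\E_H(i[Z_j,H])^2\le2\T(Z_j^2)+2Z_j^2\le4I$. Also $(W_j^\dagger YW_j)^2\le W_j^\dagger Y^2W_j$ for Hermitian $Y$, and $(\sum_jY_j)^2\le k\sum_jY_j^2$ for $k$ Hermitian terms. Together these give $\E_H(\partial_HA)^2\le4k^2I$.

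\textit{Step 5: the largest eigenvalue.} For $\theta>0$ let $\varrho=e^{\theta A}/\Tr e^{\theta A}$. Its entropy is at most $n$, so $\lambda_{\max}(A)\le\Tr(A\varrho)+n/\theta$. Inserting Eq.~\eqref{eq:stein} and integrating by parts,
\begin{equation*}
\E\Tr(A\varrho)=\E\,\E_H\Tr(B_H\,\partial_H\varrho)+\E\Tr(\tilde J\varrho).
\end{equation*}
On Hermitian matrices, consider the inner product $\langle Y,Z\rangle=\int_0^1\Tr(Y\varrho^uZ\varrho^{1-u})\,du$. It satisfies $\langle Y,I\rangle=\Tr(\varrho Y)$. The weighted arithmetic--geometric mean inequality in an eigenbasis of $\varrho$ gives $\langle Y,Y\rangle\le\Tr(\varrho Y^2)$. By Duhamel's formula,
\begin{equation*}
\Tr(B_H\,\partial_H\varrho)=\theta\big(\langle B_H,\partial_HA\rangle-\langle B_H,I\rangle\langle I,\partial_HA\rangle\big).
\end{equation*}
The bracket is a covariance, so its modulus is at most $[\Tr(\varrho B_H^2)\Tr(\varrho(\partial_HA)^2)]^{1/2}$. The Cauchy--Schwarz inequality and Step 4 now give
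\begin{equation*}
\E\lambda_{\max}(A)\le n/\theta+2k\theta\sqrt\gamma+2kd^k\xi .
\end{equation*}
The minimum over $\theta$ is $\mu$. The same bound holds for $-A$. Both $\lambda_{\max}(A)$ and $\lambda_{\max}(-A)$ are $2k$-Lipschitz, so Eq.~\eqref{eq:conc} completes the proof. $\blacksquare$

\subsection{Proof of Theorem 1}
\textit{Proof:}

For $O\in\mathcal F$ put $X=(O-\T(O))/2$. If the last $k$ inputs are pure states $\psi_1,\dots,\psi_k\in\Sigma$, then $\Tr(X\rho_t)=\Tr(A\rho_{t-k})$ with $A=W^\dagger XW$. Mixed admissible inputs give convex combinations of such terms. It therefore suffices to bound $\|A\|$ uniformly over $\Sigma^k$. Such a bound does not involve $t$ or $\rho_{t-k}$.

The choice of $k$ gives $d^{2k}\le D^{1/8}$, and the hypothesis on $v_l$ gives $\xi=O(n^{3/2}D^{-1/4})$. Since $k$ is proportional to $n$ and $\lambda\le\lambda_0$, the quantity $\mu$ is exponentially small in $n$.

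The operator $A$ is $2$-Lipschitz in each unit vector $\psi_j$. Choose a net in $\Sigma$ of precision $D^{-1/4}/2k$. Its $k$-fold product has $(O(kD^{1/4}))^{2dk}=e^{O(n^2)}$ points. Apply Lemma 1 with $x=D^{-1/4}$ to each point and each observable. Then $\sup_{\Sigma^k}\|A\|\le\mu+2D^{-1/4}$ for all $O\in\mathcal F$, except with probability
\begin{equation*}
|\mathcal F|\,e^{O(n^2)}\exp(-c_0D^{1/2}/4k^2)\le\exp(-D^{1/4})
\end{equation*}
for large $n$. This proves Eq.~\eqref{eq:main}. The last inequality remains true if $2d^24^n$ further observables are added to $\mathcal F$. $\blacksquare$

\subsection{Proof of Theorem 2}
\textit{Proof:}

Let $E_1,\dots,E_R$ be the matrix units of $\Sy$. Add to $\mathcal F$ the Hermitian and anti-Hermitian parts (the latter divided by $i$) of the $d^2R$ contractions $I\otimes\langle b|E_p|a\rangle$, where $a,b$ label a basis of the input qubits. Work on the event of Theorem 1 and put $\epsilon=e^{-cn}$.

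Since $\T(U\cdot U^\dagger)=\T$, the one-step error is
\begin{equation*}
e_t:=\T(\rho_t)-\M_{\sigma_t}(\T(\rho_{t-1}))=\T(\sigma_t\otimes\Tr_m\Delta),\qquad\Delta=\rho_{t-1}-\T(\rho_{t-1}).
\end{equation*}
It is a traceless Hermitian element of $\Sy$. Hence $\|e_t\|_1=\Tr(Ye_t)$ for a contraction $Y=\sum_py_pE_p$ in $\Sy$, with $|y_p|\le1$. For $t>k$, Theorem 1 gives
\begin{equation*}
\|e_t\|_1=\sum_{p,a,b}y_p\,\langle a|\sigma_t|b\rangle\Tr\big[(I\otimes\langle b|E_p|a\rangle)\Delta\big]\le2d^2R\,\epsilon .
\end{equation*}
Let $\M_{t,j}=\M_{\sigma_t}\cdots\M_{\sigma_{j+1}}$. These maps do not increase the trace norm, and
\begin{equation}\label{eq:tele}
\T(\rho_t)-\omega_t=\M_{t,k}\big(\T(\rho_k)-\omega_k\big)+\sum_{j=k+1}^t\M_{t,j}(e_j).
\end{equation}
With forgetting time $t_f$, the first term has trace norm at most $2^{1-\lfloor(t-k)/t_f\rfloor}$. The sum has trace norm at most $2d^2R\epsilon\sum_{i\ge0}2^{-\lfloor i/t_f\rfloor}=4d^2Rt_f\epsilon$. If instead $\omega_k=\T(\rho_k)$, the first term vanishes and the sum is at most $2d^2R(t-k)\epsilon$. Adding the error in Eq.~\eqref{eq:main} proves both claims. $\blacksquare$

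\subsection{Proof of Corollary 1}
\textit{Proof:}

Fix an observable and a point of the net, and let $\epsilon=e^{-cn}$. The quantity $\Tr A^{2p}$ has degree $2pk$ in $U$ and in $\bar U$. A design of order $2pk$ therefore reproduces its Haar mean. For $p=O(n)$ and large $n$, the proof of Theorem 1 bounds this mean by
\begin{equation*}
2^n\big(\epsilon^{2p}+\exp(-D^{1/4})\big)\le2^{n+1}\epsilon^{2p}.
\end{equation*}
Markov's inequality gives $\Pr[\|A\|>\sqrt\epsilon]\le2^{n+1}e^{-cnp}$. Take $p$ to be a sufficiently large multiple of $n$. The union bound over the $e^{O(n^2)}$ net points and observables is then at most $e^{-n^2}$, and $2pk=O(n^2)$. The rest of both proofs is deterministic. $\blacksquare$

\subsection{Proof of Corollary 2}
\textit{Proof:}

Let $\tr$ be the normalized trace. Choose $q\in(0,1)$ with $|\tr g|\le q$ for every nonscalar $g\in\Gamma$. Choose representatives of $\Gamma$ modulo scalars, including $I$. Their powers $g^{\otimes n}$ span $\Sy$, and their Gram matrix for $\tr$ is the identity up to $O(q^n)$. Hence
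\begin{equation}\label{eq:finite}
\T(Y)=\sum_g\tr\big((g^{\otimes n})^\dagger Y\big)\,g^{\otimes n}+O(q^n)\|Y\| ,
\end{equation}
where the sum runs over the representatives and all constants depend only on $\Gamma$.

We first check the hypotheses of Theorem 1. Both $R$ and $v_l$ are at most $|\Gamma|$. If $\chi_l$ is the character of a sector that occurs, then $D_l=|\Gamma|^{-1}\sum_{g\in\Gamma}\overline{\chi_l(g)}(\Tr g)^n$. Each scalar element contributes $v_l2^n/|\Gamma|$, and the others contribute $O((2q)^n)$. Thus $D_l\ge2^{n/2}$ for large $n$. Equation~\eqref{eq:finite} gives $\T(|\psi\rangle\langle\psi|\otimes I)=I/2+O(q^n)$, so $\lambda\le2/3$.

For a traceless Hermitian $\Delta\in\Sy$, put $y_g(\Delta)=\Tr(g^{\otimes n}\Delta)$, so that $y_I=0$. A contraction in $\Sy$ has coefficients of modulus at most $2$ in the basis $g^{\otimes n}$, for large $n$. Therefore $\max_g|y_g|\le\|\Delta\|_1\le2|\Gamma|\max_g|y_g|$. Applying Eq.~\eqref{eq:finite} to $I\otimes g^{\otimes(n-1)}$ gives
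\begin{equation*}
y_g(\M_\sigma\Delta)=\Tr(g\sigma)\,\tr(g^\dagger)\,y_g(\Delta)+O(q^n)\|\Delta\|_1 .
\end{equation*}
So $\max_g|y_g|$ shrinks by at least a factor $(1+q)/2$ per step, and $t_f=O(1)$.

Finally, $\Delta=\M_\sigma(I/2^n)-I/2^n$ has $y_g=(\Tr(g\sigma)-\tr g)(\tr g)^{n-1}$, so $\|\Delta\|_1=O(q^n)$. Summing these errors as in Eq.~\eqref{eq:tele}, the solution with $\omega_0=I/2^n$ stays within $O(q^n)$ of $I/2^n$. Theorem 2 gives the claim, since $k\le n/32$. $\blacksquare$

\subsection{Proof of Theorem 3}
\textit{Proof:}

A qubit state with population $s$ is a mixture of pure states with the same $s$. In Steps 1--3 we may therefore take pure inputs $\psi=\psi_0|0\rangle+\psi_1|1\rangle$ with $|\psi_1|^2=s\in[\delta,1-\delta]$. Write $Q=Q_1$, and set
\begin{equation*}
z=(1-\delta)^{-1/2},\qquad\kappa^2=\max\{z(1-\delta),\,1-\delta+\delta/z\}<1 .
\end{equation*}
Choose an integer $\tau$ with $(\tau+1)\kappa^{\tau-1}\le1/4$, and put $\eta=16^{-\tau}/4$. These constants depend only on $\delta$.

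\textit{Step 1: an injected excitation rarely returns soon.} We claim that there is $\beta\in(0,1/6)$ such that, with probability $1-e^{-\Omega(n)}$,
\begin{equation}\label{eq:return}
\|QU^rQ\Pj_l\|\le\eta\qquad\text{for }1\le r\le\tau,\ l\le3\beta n .
\end{equation}
For $l=0$ the operator vanishes. For $l\ge1$, the range of $Q\Pj_l$ has dimension $lD_l/n\le3\beta D_l$. Its unit sphere has a $1/4$-net with at most $9^{6\beta D_l}$ points. The norm in Eq.~\eqref{eq:return} is at most twice the maximum of $|\langle\phi|U_l^r|\chi\rangle|$ over pairs of net points. Each matrix element has mean zero and is $\tau$-Lipschitz. Applying Eq.~\eqref{eq:conc} to real and imaginary parts, the failure probability for given $r,l$ is at most
\begin{equation*}
4\cdot9^{12\beta D_l}\exp(-c_0D_l\eta^2/8\tau^2).
\end{equation*}
For small $\beta$ this is $e^{-\Omega(D_l)}$. Since $D_l\ge n$, a union bound proves the claim.

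\textit{Step 2: every state leaves the small sectors.} Assume Eq.~\eqref{eq:return}. Let $W$ be the isometry of any $\tau$ consecutive steps, and let $\Pj_\le$ project onto $N\le2\beta n$. We show that
\begin{equation}\label{eq:drift}
\big\|z^{-N/2}Wz^{N/2}\Pj_\le\big\|\le1/2 .
\end{equation}
The conjugation leaves $U$ unchanged and turns each reset into
\begin{equation*}
\sum_{a,b\in\{0,1\}}\psi_b\,z^{(a-b)/2}\,(|b\rangle\langle a|\otimes I)\otimes|a\rangle .
\end{equation*}
Call $a=1$ an emission and $b=1$ an injection. Expand the product into $4^\tau$ terms.

First consider a term in which an injection is followed by an emission at a later step, and take a closest such pair. All steps between them have $a=b=0$. The term thus contains a factor $QU[(I-Q)U]^rQ$ with $r<\tau$, acting in sectors $l\le2\beta n+\tau\le3\beta n$. Expanding $I-Q$ and using Eq.~\eqref{eq:return} bounds this factor by $2^\tau\eta$. The scalar weights multiply to at most $2^\tau$. All these terms together have norm at most $16^\tau\eta=1/4$.

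Group the remaining terms by the step of their first injection, with one extra group for no injection. Within a group the sum factorizes over the steps:
\begin{itemize}
\item Before the first injection, $b=0$, and each step has norm at most $\sqrt{z(1-s)}\le\kappa$.
\item At the first injection, $b=1$, and the step has norm at most $1$.
\item Afterwards, $a=0$, and each step has norm $\sqrt{1-s+s/z}\le\kappa$.
\end{itemize}
The $\tau+1$ groups contribute at most $(\tau+1)\kappa^{\tau-1}\le1/4$. This proves Eq.~\eqref{eq:drift}.

Let $u_t=[\Tr(z^{-N}\rho_t)]^{1/2}\le1$. Split a purification of $\rho_t$ with $\Pj_\le$ and $I-\Pj_\le$. The charge changes by at most one per step, so Eq.~\eqref{eq:drift} gives $u_{t+\tau}\le u_t/2+z^{\tau/2-\beta n}$. By iteration, the population of the sectors $l<\beta n$ is at most
\begin{equation*}
z^{\beta n}u_t^2\le z^{\beta n}\big(2^{-\lfloor t/\tau\rfloor}+2z^{\tau/2-\beta n}\big)^2 .
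\end{equation*}
This is $e^{-\Omega(n)}$ for all $t\ge C_1n$, with $C_1$ a constant. Exchanging $|0\rangle$ and $|1\rangle$ gives the same bound for $l>(1-\beta)n$, again with probability $1-e^{-\Omega(n)}$.

\textit{Step 3: the large sectors.} Let $\Pi$ project onto $\beta n\le N\le(1-\beta)n$, and let $\Pi'$ project onto $\beta n/2\le N\le(1-\beta/2)n$. The sectors in the range of $\Pi'$ have $D_l\ge2^{\nu n}$ with $\nu=\beta/2$. In sector $l$, the operator $\T(|\psi\rangle\langle\psi|\otimes I)$ has the value $(1-s)(1-l/n)+sl/n\le1-\delta$. Lemma 1 and the proof of Theorem 1 therefore apply on the range of $\Pi'$, to the contractions $\Pi'V_j\Pi'$ and the observable $\Pi'X\Pi'$.

The window length is $k\le\beta n/32$. A state in the range of $\Pi$ cannot leave the range of $\Pi'$ in $k$ steps, so the compression does not change $\Pi A\Pi$. Hence $\|\Pi A\Pi\|\le e^{-\Omega(n)}$ for all inputs and all observables in the family, except with doubly exponentially small probability. By the Cauchy--Schwarz inequality,
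\begin{equation*}
|\Tr(X\rho_t)|=|\Tr(A\rho_{t-k})|\le\|\Pi A\Pi\|+2\sqrt{\Tr[(I-\Pi)\rho_{t-k}]} .
\end{equation*}
Together with Step 2, this proves Eq.~\eqref{eq:main} for all $t\ge t_0:=\lceil C_1n\rceil+k$.

\textit{Step 4: the urn.} In the state $\Pj_l/D_l$, the discarded qubit equals $1$ with probability $l/n$. Hence $\M_\sigma$ sends $l$ to $l+1$ with probability $s(1-l/n)$, sends $l$ to $l-1$ with probability $(1-s)l/n$, and otherwise leaves $l$ unchanged. This is the classical register of the main text, with $\omega_t=\sum_l\alpha_t(l)\Pj_l/D_l$.

Couple two registers by overwriting the same positions with the same bits. After $j$ steps they agree except with probability at most $ne^{-j/n}$. So $j$ steps multiply the trace norm of a traceless Hermitian element of $\Sy$ by at most $ne^{-j/n}$, and $t_f=\lceil n\ln2n\rceil$ is a forgetting time.

Now repeat the proof of Theorem 2 with $t_0$ in place of $k$ and with $R=n+1$. The first term of Eq.~\eqref{eq:tele} is at most $2ne^{-(t-t_0)/n}$, and the sum is at most $\mathrm{poly}(n)\,e^{-\Omega(n)}$. Choosing $C$ with $Cn\ge t_0$ and $c$ small enough proves the theorem. $\blacksquare$

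\end{document}
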